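\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=3cm,bottom=3cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textsl{#1.}\ }
\let\phi\varphi
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-K\"ahler complex structures on $\R^4$ from two Hopf maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Di Scala, Kasuya and Zuddas on
non-K\"ahler complex structures on $\R^4$. The structures are defined directly on
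the unit ball of $\C^2$, by means of two Hopf maps and one $\bar\partial$-equation
on the Riemann sphere. Neither Kirby calculus nor the theory of elliptic surfaces
is needed.
\end{abstract}

\maketitle

\section{Introduction}

In 1953, Calabi and Eckmann \cite{CE} found complex structures on the products of
two odd-dimensional spheres. Inside these manifolds they exhibited open subsets
that contain elliptic curves and are diffeomorphic to $\R^{2n}$, for every
$n\geq3$. Their examples suggested the following notion, introduced in \cite{DKZ}.

\begin{definition}
A complex manifold is of \emph{Calabi-Eckmann type} if it receives a
null-homotopic holomorphic immersion from some compact complex manifold of
positive dimension.
\end{definition}

Such a manifold has no K\"ahler metric, since the top power of the K\"ahler form
on the immersed manifold would be an exact volume form.

The case of $\R^4$ was settled by Di Scala, Kasuya and Zuddas \cite{DKZ}, after a
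non-integrable example of theirs \cite{DKZ0}. They glue the product of an annulus
and a disk to Kodaira's model \cite{Ko} of a neighborhood of a nodal elliptic
curve. To recognize the result as $\R^4$, they compare it with the
Matsumoto-Fukaya fibration on $S^4$ \cite{Ma} and apply Kirby calculus. The later
papers \cite{DKZ2,KZ} start from the same glued model.

The purpose of this note is to prove their theorem in the opposite direction. We
fix a standard ball and a map from it to $\CP^1$, and then we write down complex
structures that make this map holomorphic. Thus there is no manifold to recognize,
and no isotopy is needed to make the map independent of the parameters.

Let $P=\{(\rho_1,\rho_2)\in\R^2\mid 0<\rho_1<1,\ 1<\rho_2<\rho_1^{-1}\}$. Here is
the statement.

\begin{theorem}[Di Scala, Kasuya and Zuddas]\label{main}
There exist a smooth surjection $f\colon\R^4\to\CP^1$ with exactly one critical
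point, and complex structures $J(\rho_1,\rho_2)$ of Calabi-Eckmann type on $\R^4$,
for $(\rho_1,\rho_2)\in P$, with the following properties:
\begin{enumerate}
\item for each $J(\rho_1,\rho_2)$, the map $f$ is holomorphic and its complex
Hessian at the critical point is nondegenerate;
\item every holomorphic function on $(\R^4,J(\rho_1,\rho_2))$ is constant;
\item the family $J(\rho_1,\rho_2)$ is smooth in the parameters;
\item distinct points of $P$ give non-biholomorphic complex surfaces;
\item each fiber of $f$ is an embedded holomorphic torus, an embedded holomorphic
cylinder, or an immersed holomorphic sphere with one node.
\end{enumerate}
\end{theorem}

We write $E(\rho_1,\rho_2)$ for the surface $(\R^4,J(\rho_1,\rho_2))$ constructed
below.

\begin{remark}
Our parameters enter the construction differently from those of \cite{DKZ}, and we
do not claim that $E(\rho_1,\rho_2)$ is biholomorphic to the surface of the same
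name in that paper.
\end{remark}

Properties (2) and (4) will be derived from the next proposition. Its short proof
is the argument used in \cite{DKZ,DKZ2} for holomorphic and meromorphic functions.

\begin{proposition}\label{factor}
Every holomorphic map $g\colon E(\rho_1,\rho_2)\to\CP^1$ has the form
$g=\psi\circ f$, with $\psi\colon\CP^1\to\CP^1$ holomorphic.
\end{proposition}

Two earlier ideas lie behind the construction. The first is to obtain a torus
fibration by composing two Hopf maps, which is due to Matsumoto and Fukaya
\cite{Ma}. The second is to describe a complex structure with circle symmetry by a
connection over the three-dimensional quotient. This comes from the Gibbons-Hawking
ansatz \cite{GH}, which was applied to nodal elliptic fibers by Ooguri and Vafa
\cite{OV} and by Gross and Wilson \cite{GW}. Versions over $S^3$ appear in the
hyper-Hermitian geometry of Gauduchon and Tod \cite{GT} and, together with the
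resulting singular torus fibration over $S^2$, in the work of Bru\`e, Naber and
Semola \cite{BNS} on Ricci curvature. Since we need no metric, the monopole equation
of the ansatz is replaced by a weaker equation, which is solved by averaging along
the Hopf circles.

In Section~\ref{sec:map} we define $f$ and describe its fibers. In
Section~\ref{sec:complex} we construct the complex structures and prove
Theorem~\ref{main} and Proposition~\ref{factor}. Besides basic calculus and function
theory, the proofs rely on two textbook results, stated where they are used: the disk
theorem, and the solvability of the $\bar\partial$-equation in one variable.

\section{The double Hopf fibration on the four-ball}\label{sec:map}

Let $S^3=\{(u,v)\in\C^2\mid |u|^2+|v|^2=1\}$, and let
$h\colon S^3\to\CP^1=\C\cup\{\infty\}$ be the Hopf fibration $h(u,v)=u/v$. Its
fibers are the orbits of the flow $R_\phi(u,v)=(e^{i\phi}u,e^{i\phi}v)$, whose
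generator we denote by $\xi$. Put
\[
B=\{(u,v)\in S^3\mid \Re u<1/\sqrt2\,\},\qquad I_t=B\cap h^{-1}(t).
\]
On $h^{-1}(t)$ the modulus $|u|$ is constant, and it is less than $1/\sqrt2$ exactly
when $|t|<1$. So $I_t$ is a whole circle for $|t|<1$, and a non-empty open arc for
$|t|\geq1$, including $t=\infty$.

We use coordinates $(w,s)$ on $\R^3=\C\times\R$, and put $r=(|w|^2+s^2)^{1/2}$.
Stereographic projection, followed by a dilation, identifies $S^3-\{(1,0)\}$ with
$\R^3$ so that $B$ becomes the open unit ball. We adjust this identification as
follows. For small $\epsilon\in(0,1)$, the map
\[
\kappa(w,s)=\frac{e^{is}}{\sqrt{1+|w|^2}}\,(w,1)
\]
embeds the ball $\{r\leq\epsilon\}$ in $B$. It satisfies $h\circ\kappa=w$ and
$\kappa_*\partial_s=\xi$. Composing the identification with a reflection if
necessary, we may assume that $\kappa$ preserves orientation. The disk theorem
\cite[Chapter~8, Theorem~3.1]{Hi} says that two orientation-preserving embeddings of
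a closed $n$-ball in a connected oriented $n$-manifold without boundary differ by a
compactly supported diffeomorphism. After composing the identification with such a
diffeomorphism of $B$, we may therefore assume that $\kappa$ is the inclusion. From
now on we regard $\R^3$ as a subset of $S^3$ in this way, so that
\begin{equation}\label{chart}
B=\{r<1\},\qquad\text{and}\qquad h=w,\quad \xi=\partial_s\quad\text{for } r<\epsilon.
\end{equation}

The second Hopf map is
\[
q\colon\C^2\to\R^3,\qquad q(x,y)=(2xy,\ |x|^2-|y|^2).
\]
It satisfies $r\circ q=|x|^2+|y|^2$. Away from the origins it is a principal circle
bundle for the action $(x,y)\mapsto(e^{i\phi}x,e^{-i\phi}y)$, whose generator we
denote by $\zeta$. The set $M=q^{-1}(B)$ is the open unit ball of $\C^2$, and this is
our model of $\R^4$. We define
\[
f=h\circ q\colon M\to\CP^1,\qquad F_t=f^{-1}(t)=q^{-1}(I_t).
\]
Since $h$ is a submersion, and principal circle bundles over arcs and circles are
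trivial, we have proved the following.

\begin{proposition}\label{fibers}
The map $f$ is surjective. Its only critical point is the origin, near which
$f=2xy$. The fiber $F_t$ is a torus for $0<|t|<1$ and an open cylinder for
$|t|\geq1$. The fiber $F_0$ is compact, and $F_0-\{0\}$ is an open cylinder.
\end{proposition}

\section{Construction of the complex structures}\label{sec:complex}

Forms and functions are smooth and complex-valued, and we omit the pullback $q^*$
from the notation. Recall that a circle-invariant form on $\C^2-\{0\}$ which is
annihilated by the contraction $\iota_\zeta$ comes from $\R^3-\{0\}$, and that the
same is true locally. The differentials $dh$ and $df$ are computed in any local
holomorphic coordinate of $\CP^1$. A change of coordinate multiplies them by a nowhere
zero function, which is immaterial below.

The vector field $\xi$ has no zeros and $dh(\xi)=0$. Hence, for a $2$-form $\nu$
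on $S^3$,
\begin{equation}\label{contract}
\nu\wedge dh=0\quad\Longleftrightarrow\quad(\iota_\xi\nu)\wedge dh=0.
\end{equation}
The real form $\eta=\Im(\bar u\,du+\bar v\,dv)$ is invariant under $R_\phi$, and
$\eta(\xi)=1$. So $\iota_\xi d\eta=0$, and $d\eta\wedge dh=0$.

We use the fact that on a disk, and on $\CP^1$, every $(0,1)$-form is $\bar\partial$
of a function \cite[Theorems 13.2, 13.5 and 15.14]{Fo}.

\begin{lemma}\label{dbar}
\textup{(a)} For every $2$-form $\omega$ on $S^3$, there is a $1$-form $\beta$ on
$S^3$ such that $(\omega+d\beta)\wedge dh=0$.

\textup{(b)} If a $1$-form $\gamma$ satisfies $d\gamma\wedge dh=0$ near a point of
$S^3$, then $\gamma\wedge dh=dk\wedge dh$ near that point, for some function $k$.
\end{lemma}

\begin{proof}
(a) Put $\sigma=\iota_\xi\omega$ and
\[
\sigma_0=\frac1{2\pi}\int_0^{2\pi}R_\phi^*\sigma\,d\phi,\qquad
\tau=\frac1{2\pi}\int_0^{2\pi}\phi\,R_\phi^*\sigma\,d\phi.
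\]
Both forms vanish on $\xi$. Cartan's formula and integration by parts give
$\iota_\xi d\tau=\mathcal L_\xi\tau=\sigma-\sigma_0$. Since $\sigma_0$ is invariant,
$\sigma_0=h^*\lambda$ for a $1$-form $\lambda$ on $\CP^1$. Choose a function $k$ on
$\CP^1$ with $\bar\partial k=\lambda^{0,1}$, and let $\beta=(k\circ h)\,\eta-\tau$.
Then
\[
\iota_\xi(\omega+d\beta)=\sigma-h^*dk-(\sigma-\sigma_0)=h^*(\lambda-dk).
\]
This is a multiple of $dh$, because $\lambda-dk$ has type $(1,0)$. Now apply
\eqref{contract}.

(b) Take local coordinates $(t,\ell)$ in the product of a disk and an interval, with
$t=h$. Subtracting from $\gamma$ the differential of an $\ell$-primitive of
$\gamma(\partial_\ell)$, we may assume that $\gamma=a\,dt+b\,d\bar t$. The hypothesis
then says that $\partial_\ell b=0$, and it suffices to solve
$\partial k/\partial\bar t=b$ on the disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
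We look for a $1$-form $\theta$ on $M-\{0\}$ such that $\theta$ and $df$ span the
$(1,0)$-forms of a complex structure.

\step{The form $\theta$}
On $\C^2-\{0\}$, consider the circle-invariant form
\[
\alpha=\frac{\bar x\,dx-\bar y\,dy}{|x|^2+|y|^2}.
\]
Direct computation gives
\begin{equation}\label{alpha}
\alpha(\zeta)=i,\qquad \Re\alpha=\frac{ds}{2r},\qquad
\alpha\wedge dw=2\,dx\wedge dy.
\end{equation}
By the first identity, $d\alpha$ comes from $\R^3-\{0\}$. By the third one,
$d\alpha\wedge dw=0$, and so $d\alpha\wedge dh=0$ for $0<r<\epsilon$. Let $\chi$ be a
function with compact support in $\R^3-\{0\}$, equal to $1$ for
$\epsilon/2\leq r\leq1$. Apply Lemma~\ref{dbar}(a) to $\omega=\chi\,d\alpha$, extended
by zero to $S^3$. We get a $1$-form $\beta$ on $S^3$ such that
\begin{equation}\label{beta}
(d\alpha+d\beta)\wedge dh=0\quad\text{on }B-\{0\},\qquad
d\beta\wedge dh=0\quad\text{for }r<\epsilon.
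\end{equation}

The real form $\mu_0=\Re(\alpha+\beta)$ is defined on $\R^3-\{0\}$. By \eqref{chart}
and \eqref{alpha}, $(\Re\alpha)(\xi)$ is positive near the origin, so $\mu_0(\xi)$ is
bounded below on $\overline B-\{0\}$. Adding a constant multiple of $\eta$ to $\beta$
does not affect \eqref{beta}, so we may assume that $\mu_0(\xi)>0$ on $B-\{0\}$.

So far nothing depends on the parameters. For $(\rho_1,\rho_2)\in P$, we now define
\[
\gamma=\beta+\rho_2\,\eta+\rho_1\,d(\Im u),\qquad \theta=\alpha+\gamma,\qquad
\mu=\Re\theta.
\]
Then $\mu(\xi)=\mu_0(\xi)+\rho_2+\rho_1\Re u$, and $\rho_2>1>\rho_1>0$. Therefore, on
$M-\{0\}$ we have
\begin{equation}\label{theta}
\theta(\zeta)=i,\qquad \mu(\xi)>0,\qquad d\theta\wedge df=0.
\end{equation}

\step{The almost complex structure}
At a point $p\neq0$ of $M$, the plane $\ker df$ is spanned by $\zeta$ and a lift of
$\xi$. By \eqref{theta}, the values of $\theta$ on these two vectors are linearly
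independent over $\R$. Hence $(\theta,df)\colon T_pM\to\C^2$ is a real isomorphism.
We define $J=J(\rho_1,\rho_2)$ at $p$ by requiring this isomorphism to be complex
linear. At the origin, we let $J$ be the standard structure of $\C^2$.

Away from the origin, the $(0,1)$-vectors of $J$ form the kernel of
$\Omega=\theta\wedge df$ in $TM\otimes\C$. Near the origin, \eqref{alpha} gives
\begin{equation}\label{origin}
\Omega=2\,dx\wedge dy+\gamma\wedge df.
\end{equation}
So $\Omega$ extends smoothly over the origin, with value $2\,dx\wedge dy$ there, and
its kernel consists of the $(0,1)$-vectors at every point. This kernel has constant
dimension, and $\Omega$ is affine in $(\rho_1,\rho_2)$. Hence $J$ is smooth on
$M\times P$, which proves (3).

\step{Holomorphic coordinates}
To prove that $J$ is integrable, it suffices to write $\Omega$ locally as a constant
multiple of $dz_1\wedge dz_2$. Indeed, $\Omega\wedge\overline\Omega$ has no zeros, so
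$(z_1,z_2)$ is then a chart, and $J$ is standard in it.

Near a point $p\neq0$, let $\phi$ be the angle coordinate of a local trivialization of
$q$. By \eqref{theta}, the form $\theta-i\,d\phi$ comes from $\R^3$ and satisfies the
hypothesis of Lemma~\ref{dbar}(b). Thus $\Omega=d(k+i\phi)\wedge df$ for some function
$k$, and $(k+i\phi,f)$ is a holomorphic chart.

Near the origin, $d\gamma\wedge dh=0$ by \eqref{beta}, so
$\gamma\wedge df=dk\wedge df$ for some function $k$. Put $X=e^kx$ and $Y=e^{-k}y$.
By \eqref{origin},
\[
2\,dX\wedge dY=2\,dx\wedge dy+dk\wedge d(2xy)=\Omega.
\]
So $(X,Y)$ is a holomorphic chart, in which $f=2XY$. Thus $J$ is integrable, and (1)
holds.

\step{Fibers and functions}
By Proposition~\ref{fibers}, the fibers $F_t$ with $t\neq0$ are embedded holomorphic
tori or cylinders. The only singularity of the compact curve $F_0$ is the node
$XY=0$. Its normalization is obtained by adding two points to the cylinder
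$F_0-\{0\}$, hence it is a sphere. This proves (5). The tori are null-homotopic
because $M$ is a ball, so $J$ is of Calabi-Eckmann type.

We now use Proposition~\ref{factor}, whose proof below depends only on what has been
established so far. If $g=\psi\circ f$ is a holomorphic function, then $\psi$ omits
$\infty$ and so it is constant. This proves (2).

\step{Recovering the parameters}
Let $|t|\geq1$. The form $d\theta$ comes from $\R^3-\{0\}$ and $q(F_t)$ is an arc, so
$\theta$ restricts to a closed $(1,0)$-form on the cylinder $F_t$. Its period on the
circle orbits is $2\pi i$. Hence $z=\exp\int\theta$ is a single-valued holomorphic
function on $F_t$. The circle action multiplies $z$ by $e^{i\phi}$, and
$d\log|z|=\mu$ is positive along $I_t$, oriented by $\xi$. It follows that $z$ maps
$F_t$ biholomorphically onto an annulus $\{a<|z|<b\}$, whose conformal modulus is
\[
m(t)=\log\frac ba=\int_{I_t}\mu.
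\]
The function $m_0(t)=\int_{I_t}\mu_0$ does not depend on the parameters. It is bounded
for $|t|\geq1$, since $\overline B\cap\{|h|\geq1\}$ is a compact subset of
$\R^3-\{0\}$. If $|t|=1$, then $I_t$ is a Hopf circle minus one point, while
$I_\infty=\{(e^{i\phi},0)\mid \pi/4<\phi<7\pi/4\}$. Therefore
\begin{equation}\label{moduli}
\sup_{|t|=1}m(t)=\sup_{|t|=1}m_0(t)+2\pi\rho_2,\qquad
m(\infty)=m_0(\infty)+\frac{3\pi}2\rho_2-\sqrt2\,\rho_1.
\end{equation}

Let $\Phi\colon E(\rho_1,\rho_2)\to E(\rho_1',\rho_2')$ be a biholomorphism. Applying
Proposition~\ref{factor} to $f\circ\Phi$ and to $f\circ\Phi^{-1}$, we find an
automorphism $\psi$ of $\CP^1$ such that $f\circ\Phi=\psi\circ f$. Thus $\Phi$ maps
$F_t$ biholomorphically onto $F_{\psi(t)}$. Compact fibers correspond to compact
fibers, and the nodal fiber to the nodal fiber. So $\psi$ preserves the unit disk and
fixes $0$, that is, $\psi$ is a rotation. In particular it preserves the unit circle
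and fixes $\infty$, so the two numbers in \eqref{moduli} are the same for both
surfaces. The first gives $\rho_2=\rho_2'$, and then the second gives
$\rho_1=\rho_1'$. This proves (4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
The restriction of $g$ to a torus fiber is null-homotopic, so it has degree zero and
is constant. Hence $dg\wedge df$, which is a holomorphic section of a line bundle on
$M$, vanishes on the open set $\{0<|f|<1\}$. By the identity theorem it vanishes
everywhere. Each set $F_t-\{0\}$ is connected and consists of regular points of $f$,
so $g$ is constant on it, and by continuity on all of $F_t$. Thus $g=\psi\circ f$ for
some map $\psi$. Every fiber contains a regular point, so $f$ has a local holomorphic
section near each point of $\CP^1$. Hence $\psi$ is holomorphic.
\end{proof}

\end{document}
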